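\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak and viscosity solutions: a short proof]
{A short proof of the equivalence of weak and viscosity solutions
for the nonhomogeneous double phase equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fang, R\u{a}dulescu and Zhang that
locally Lipschitz viscosity supersolutions of
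$$
-\dive(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du)=f(x,u,Du)
$$
are weak supersolutions. One Taylor expansion of the inf-convolution controls
both the dependence on $x$ and the singularity at $Du=0$, and the limit is
taken by dominated convergence. The proof needs only $1<p\le q<\infty$,
$0\le a\in C^1$ and the continuity of $f$. We also prove the converse
implication without a comparison principle, and the Lipschitz estimate for
bounded solutions without a preliminary H\"older estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

This paper concerns two notions of solution for the double phase equation
\begin{equation}\label{main}
-\dive(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du)=f(x,u,Du)\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain. Our standing assumptions are
$$
1<p\le q<\infty,\qquad 0\le a\in C^1(\Omega),\qquad
f\in C(\Omega\times\R\times\R^n).
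$$
The operator has $p$-growth where $a$ vanishes and $q$-growth elsewhere.
Energies of this kind go back to Zhikov \cite{Zhi86} and Marcellini
\cite{Mar91}. For the regularity of their minimizers, see
\cite{ELM04,CM15,BCM18}.

Weak and viscosity solutions were identified by Lions \cite{Lions} and Ishii
\cite{Ish95} for linear equations, and by Juutinen, Lindqvist and Manfredi
\cite{JLM01} for the $p$-Laplacian. Julin and Juutinen \cite{JJ12} found a
direct proof by inf-convolution. It was extended to gradient-dependent
right-hand sides in \cite{MO19} and to the normalized $p(x)$-Laplacian in
\cite{Sil18}. Equation \eqref{main} was treated by Fang and Zhang \cite{FZ22}
for $f\equiv0$, and by Fang, R\u{a}dulescu and Zhang \cite{FRZ} for general
$f$. The closest later work known to us is that of Sen and Siltakoski
\cite{SS25} on the parabolic equation. They allow $a$ to vanish if the
boundary of $\{a=0\}$ has measure zero, and for $q<p+1$ they also treat
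supersolutions that are merely bounded. The proofs in \cite{FRZ,SS25} first
derive a perturbed equation for the inf-convolution. They then use a
Caccioppoli estimate and a strong convergence argument in a Sobolev space to
pass to the limit.

Our main purpose is to give a much shorter proof of the principal result of
\cite{FRZ}, in the following stronger form.

\begin{theorem}\label{thm1}
Every locally Lipschitz viscosity supersolution of \eqref{main} is a weak
supersolution.
\end{theorem}

In \cite[Theorem 1.1]{FRZ} it is assumed in addition that $a>0$, that
$q/p\le1+1/n$, and that $f(x,\tau,\xi)$ is uniformly continuous, decreasing
in $\tau$, Lipschitz in $\xi$, and satisfies
\begin{equation}\label{growth}
|f(x,\tau,\xi)|\le\gamma(|\tau|)\big(|\xi|^{p-1}+a(x)|\xi|^{q-1}\big)+\Phi(x)
\end{equation}
with $\gamma\ge0$ continuous and $\Phi\in L^\infty_{\rm loc}(\Omega)$. None of
these assumptions is needed. As always for a nonhomogeneous equation, the
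definition of viscosity supersolution must impose some condition at vanishing
gradients. Ours is implied by the one used in the proof in \cite{FRZ}, and it
is necessary for the conclusion; see Remark \ref{rem-def}.

We keep from \cite{JJ12} the inf-convolution $u_\eps$ with a large exponent,
and the integration by parts for semiconcave functions. Two observations
replace the rest of the argument.

First, a Taylor expansion bounds $-\tr(ND^2u_\eps)$ from below for
\emph{every} matrix $N\ge0$. The error is quadratic in the distance from
$N^{1/2}$ to the square root of the coefficient matrix of the equation
(Lemma \ref{lem-key}). Since $N$ is arbitrary, we can move the base point and
cut off the singularity at $Du=0$ in the same step. This removes the theorem
on sums, the separate limit in a regularization parameter, and the
distinction between singular and degenerate exponents. Comparing square roots
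of coefficient matrices is a classical device \cite[Example 3.6]{CIL92}. In
\cite{FRZ} it is applied to the $q$-phase alone, which is why $a>0$ is
required there. We apply it to the whole operator.

Second, if $u$ is Lipschitz, then $Du_\eps\to Du$ almost everywhere, for a
reason that has nothing to do with the equation (Lemma \ref{lem-inf}). Hence
no energy estimate and no theory of Musielak--Orlicz spaces is needed.

The two companion results of \cite{FRZ} also have short proofs. We include
them so that the whole equivalence is available in one place. They are not
used in the proof of Theorem \ref{thm1}.

\begin{theorem}\label{thm2}
Assume $q<p+1$ and \eqref{growth}. Let $u$ be a bounded viscosity solution of
\eqref{main} and let $\Omega'\Subset\Omega$. Then
$$
|u(x)-u(y)|\le C|x-y|\qquad\text{for all }x,y\in\Omega'.
$$
The constant depends only on $n,p,q$, $\dist(\Omega',\partial\Omega)$,
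$\|u\|_\infty$, $\max_{[0,\|u\|_\infty]}\gamma$, and bounds for $a$, $|Da|$
and $\Phi$ in the $\frac12\dist(\Omega',\partial\Omega)$-neighborhood of
$\Omega'$.
\end{theorem}

This contains \cite[Theorem 1.2]{FRZ}, where $q\le p+\frac12$. We claim no
novelty for the range of exponents, since \cite{SS25} reaches $q\le p+1$. The
point is that one application of the Ishii--Lions method \cite{IL90}
suffices, where \cite{FRZ} uses two.

\begin{theorem}\label{thm3}
Assume that, locally uniformly in $(x,\tau)\in\Omega\times\R$,
\begin{equation}\label{natural}
|f(x,\tau,\xi)|\le C\big(1+|\xi|^p+a(x)|\xi|^q\big).
\end{equation}
Let $u:\Omega\to\R$ be a weak supersolution of \eqref{main} such that
$u(x)=\essliminf_{y\to x}u(y)$ for every $x\in\Omega$. Then $u$ is a
viscosity supersolution.
\end{theorem}

Condition \eqref{natural} follows from \eqref{growth}. It also holds if $f$
is uniformly continuous, because $f$ then grows at most linearly in $\xi$.
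Thus the comparison principle assumed in \cite[Theorem 1.4]{FRZ} is
unnecessary. The condition on $u$ selects the usual lower semicontinuous
representative and is automatic if $u$ is continuous. It is implicit in
\cite{FRZ}, where an almost everywhere inequality is evaluated at a contact
point. Applying the three theorems locally to $u$ and $-u$ gives the
equivalence.

\begin{corollary}
Assume $q<p+1$ and \eqref{growth}. A function $u\in C(\Omega)$ is a viscosity
solution of \eqref{main} if and only if it is a weak solution.
\end{corollary}

Section \ref{sec-2} contains the definitions and two elementary lemmas.
Theorem \ref{thm1} is proved in Section \ref{sec-3}, Theorem \ref{thm3} in
Section \ref{sec-4}, and Theorem \ref{thm2} in Section \ref{sec-5}.

\section{Preliminaries}\label{sec-2}

\subsection{Notation}
Put
$$
\Lambda(x,t)=t^{p-2}+a(x)t^{q-2},\qquad A(x,\xi)=\Lambda(x,|\xi|)\,\xi,\qquad
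H(x,\xi)=|\xi|^p+a(x)|\xi|^q,
$$
with $A(x,0)=0$. For $\xi\ne0$ and $e=\xi/|\xi|$, let
$b(x,\xi)=|\xi|^{q-2}\xi\cdot Da(x)$ and
$$
M(x,\xi)=D_\xi A(x,\xi)=|\xi|^{p-2}\big(I+(p-2)e\otimes e\big)
+a(x)|\xi|^{q-2}\big(I+(q-2)e\otimes e\big).
$$
In nondivergence form, the left-hand side of \eqref{main} is $F(x,Du,D^2u)$,
where
$$
F(x,\xi,X)=-\tr(M(x,\xi)X)-b(x,\xi).
$$
Clearly
\begin{equation}\label{ell}
\min\{1,p-1\}\,\Lambda(x,|\xi|)\,I\le M(x,\xi)\le
\max\{1,q-1\}\,\Lambda(x,|\xi|)\,I.
\end{equation}

We write $\|\cdot\|$ for the operator norm. For symmetric matrices $N\ge0$
and $N_0\ge\lambda I$, with $\lambda>0$, we have the standard inequality
\begin{equation}\label{sqrt}
\|N^{1/2}-N_0^{1/2}\|\le\lambda^{-1/2}\|N-N_0\|.
\end{equation}
Indeed, $S=N^{1/2}-N_0^{1/2}$ satisfies $N^{1/2}S+SN_0^{1/2}=N-N_0$. So if
$Sv=\mu v$ and $|v|=1$, then
$\mu\langle(N^{1/2}+N_0^{1/2})v,v\rangle=\langle(N-N_0)v,v\rangle$.

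\subsection{Notions of solutions}
The space $W^{1,H}(\Omega)$ consists of the functions $u\in W^{1,1}(\Omega)$
for which $H(x,u)$ and $H(x,Du)$ are integrable.

\begin{definition}
A function $u\in W^{1,H}_{\rm loc}(\Omega)$ is a \emph{weak supersolution} of
\eqref{main} if
\begin{equation}\label{weak}
\int_\Omega A(x,Du)\cdot D\phi\,dx\ge\int_\Omega f(x,u,Du)\,\phi\,dx
\end{equation}
for every nonnegative $\phi\in W^{1,H}(\Omega)$ with compact support.
\end{definition}

We use compactly supported test functions because $u$ is only locally in
$W^{1,H}$. When $q/p\le1+1/n$, as in \cite{FRZ}, they belong to the closure
$W^{1,H}_0(\Omega)$ of $C_0^\infty(\Omega)$; see \cite{ELM04}. Inequality
\eqref{weak} extends by density to all nonnegative
$\phi\in W^{1,H}_0(\Omega)$ whenever its two sides are continuous on that
space.

Recall that $(\eta,X)\in J^{2,-}u(x)$, with $X$ symmetric, means that
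$$
u(x+h)\ge u(x)+\eta\cdot h+\tfrac12\langle Xh,h\rangle+o(|h|^2)
\quad\text{as }h\to0.
$$
The superjet $J^{2,+}$ and the closures $\overline J^{2,\pm}$ are as in
\cite{CIL92}.

\begin{definition}\label{def-visc}
A lower semicontinuous function $u:\Omega\to\R$ is a \emph{viscosity
supersolution} of \eqref{main} if
\begin{itemize}
\item[(i)] $F(x,\eta,X)\ge f(x,u(x),\eta)$ whenever
$(\eta,X)\in J^{2,-}u(x)$ and $\eta\ne0$;
\item[(ii)] $f(x,u(x),0)\le0$ whenever $u$ is constant in a neighborhood of
$x$.
\end{itemize}
\end{definition}

In either sense, $u$ is a \emph{subsolution} if $-u$ is a supersolution of
the equation with right-hand side $-f(x,-\tau,-\xi)$. It is a \emph{solution}
if it is both a subsolution and a supersolution.

\begin{remark}\label{rem-def}
Definition \ref{def-visc} follows Birindelli and Demengel \cite{BD04}. Only
(i) is displayed in \cite[Definition 2.2]{FRZ}, but (i) alone cannot imply
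\eqref{weak}: the function $u\equiv0$ satisfies it vacuously for $f\equiv1$.
The proof of \cite[Lemma 3.4]{FRZ} in fact uses the convention of
\cite{JJ12}. Namely, if $\psi\in C^2$ touches $u$ from below at $x_0$ and
$D\psi\ne0$ away from $x_0$, then
$$
\limsup_{x\to x_0}F(x,D\psi(x),D^2\psi(x))\ge f(x_0,u(x_0),D\psi(x_0)).
$$
This implies (ii): take $\psi=u(x_0)-|x-x_0|^s$ with
$s>\max\{2,\frac p{p-1}\}$, for which the left-hand side is zero. For
$p\ge2$, the standard definition, which allows $\eta=0$, also implies (ii).
Finally, every weak supersolution satisfies (ii), by \eqref{weak} and the
continuity of $f$. Thus Theorem \ref{thm1} says that a locally Lipschitz
function satisfying (i) is a weak supersolution if and only if (ii) holds.
\end{remark}

\subsection{Inf-convolution}
A function $w$ is \emph{locally semiconcave} if, on each ball, $w-C|x|^2$ is
concave for some $C$. We use two classical facts about such a function. It
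has a second order Taylor expansion at almost every point (Alexandrov's
theorem, \cite[Section 6.4]{EG}); we denote its coefficients by $Dw$ and
$D^2w$. Moreover, $Dw$ is continuous on the set where it exists
\cite[Theorem 25.5]{Roc}.

Fix $s>\max\{2,\frac p{p-1}\}$. For an $L$-Lipschitz function $u:\R^n\to\R$
and $\eps>0$, set
$$
u_\eps(x)=\min_{y\in\R^n}\{u(y)+\Gamma(x-y)\},\qquad
\Gamma(z)=\frac{|z|^s}{s\eps^{s-1}}.
$$

\begin{lemma}\label{lem-inf}
\begin{itemize}
\item[(1)] The function $u_\eps$ is $L$-Lipschitz and locally semiconcave.
\item[(2)] If $\eta=Du_\eps(x)$ exists and $y$ attains the minimum, then
$$
\eta=D\Gamma(x-y),\qquad |x-y|=\eps|\eta|^{\frac1{s-1}},\qquad
\|D^2\Gamma(x-y)\|=\frac{s-1}{\eps}|\eta|^{\frac{s-2}{s-1}}.
$$
\item[(3)] If $\eps_k\to0$, then $Du_{\eps_k}\to Du$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The function $u_\eps$ is the infimum of the $L$-Lipschitz functions
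$u(\cdot-z)+\Gamma(z)$. A minimizer satisfies $\Gamma(x-y)\le L|x-y|$. So on
a ball, $u_\eps$ is the infimum of the functions $u(y)+\Gamma(\cdot-y)$ over a
bounded set of $y$, and these have uniformly bounded Hessians there.

(2) The function $u(y)+\Gamma(\cdot-y)$ touches $u_\eps$ from above at $x$.
This gives the first identity, and the other two follow by computation.

(3) By Rademacher's theorem, $u$ and all the $u_{\eps_k}$ are differentiable
at almost every $x$. Fix such an $x$ and write the minimizer as
$x-\eps_kz_k$. By (2), $Du_{\eps_k}(x)=|z_k|^{s-2}z_k$, so $(z_k)$ is
bounded. The point $z_k$ minimizes
$$
z\mapsto\frac{u(x-\eps_kz)-u(x)}{\eps_k}+\frac{|z|^s}{s},
$$
and these functions converge locally uniformly to $-Du(x)\cdot z+|z|^s/s$.
Every cluster point $z$ of $(z_k)$ minimizes the limit, and hence satisfies
$|z|^{s-2}z=Du(x)$.
\end{proof}

Let $V\in C^1(\Omega\times\R^n;\R^n)$. At a point where $w$ has a second
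order expansion, $\dive V(x,Dw)$ denotes the pointwise expression
$$
\tr\big(D_\xi V(x,Dw)D^2w\big)+(\dive_xV)(x,Dw).
$$
The next lemma is the integration by parts argument of \cite{JJ12}.

\begin{lemma}\label{lem-parts}
Let $w$ be Lipschitz and locally semiconcave in $\R^n$, and let $D_\xi V$ be
symmetric and nonnegative. Then, for $0\le\phi\in C_0^\infty(\Omega)$,
$$
\int_\Omega V(x,Dw)\cdot D\phi\,dx\ge-\int_\Omega\phi\dive V(x,Dw)\,dx.
$$
\end{lemma}

\begin{proof}
The standard mollifications $w_j$ of $w$ satisfy this relation with equality.
Wherever $w$ has a second order expansion, $(Dw_j,D^2w_j)\to(Dw,D^2w)$. To see
this, put the derivatives on the mollifier: the remainder $o(|h|^2)$ then
contributes $o(1)$. On the support of $\phi$ we have $|Dw_j|\le C$ and
$D^2w_j\le CI$, and therefore $-\dive V(x,Dw_j)\ge-C$. Now use dominated
convergence on the left and Fatou's lemma on the right.
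\end{proof}

\section{Viscosity solutions are weak solutions}\label{sec-3}

Let $u$ be a locally Lipschitz viscosity supersolution, and fix open sets
$U\Subset U'\Subset\Omega$. We extend $u|_{U'}$ to an $L$-Lipschitz function
on $\R^n$, still called $u$, and form $u_\eps$. Let $G_\eps$ be the set of
points of $U$ at which $u_\eps$ has a second order expansion; it has full
measure in $U$. For $x\in G_\eps$ we write
$$
\eta=Du_\eps(x),\qquad X=D^2u_\eps(x),\qquad Z=D^2\Gamma(x-y),
$$
where $y$ is the minimizer defining $u_\eps(x)$. Constants $C$ are
independent of $\eps$ and $x$. By Lemma \ref{lem-inf}, $|\eta|\le L$ and
$|x-y|\le C\eps$. We take $\eps$ so small that always $y\in U'$.

The proof rests on the following inequality. For the quadratic kernel, the
formula for jets in its proof is known; see \cite{Cra97}.

\begin{lemma}\label{lem-key}
Let $x\in G_\eps$ with $\eta\ne0$, and put $M_y=M(y,\eta)$. For every
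symmetric matrix $N\ge0$,
$$
-\tr(NX)\ge f(y,u(y),\eta)+b(y,\eta)-n\|Z\|\,\|N^{1/2}-M_y^{1/2}\|^2.
$$
\end{lemma}

\begin{proof}
For any matrix $T$, the definition of $u_\eps$ gives
$$
u(y+h)\ge u_\eps(x+Th)-\Gamma\big(x-y+(T-I)h\big),
$$
with equality at $h=0$. Expand the right-hand side in $h$. Since
$D\Gamma(x-y)=\eta$, we obtain
$$
\big(\eta,\ T^{\top}XT-(T-I)^{\top}Z(T-I)\big)\in J^{2,-}u(y).
$$
Choose $T=N^{1/2}M_y^{-1/2}$ and put $S=N^{1/2}-M_y^{1/2}$. Then
$TM_yT^\top=N$ and $(T-I)M_y(T-I)^\top=S^2$. Hence
Definition \ref{def-visc}(i) at $y$ reads
$$
-\tr(NX)+\tr(S^2Z)-b(y,\eta)\ge f(y,u(y),\eta),
$$
and $\tr(S^2Z)\le n\|Z\|\|S\|^2$.
\end{proof}

We apply this to a truncation of the field $A$. Fix a nondecreasing
$\theta\in C^1(\R)$ with $\theta(t)=0$ for $t\le\frac12$ and $\theta(t)=1$ for
$t\ge1$. Set
$$
\sigma=p-1-\frac1{s-1}>0,\qquad \delta=\eps^{2/\sigma},\qquad
A_\eps(x,\xi)=\theta(|\xi|/\delta)\,A(x,\xi).
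$$
Then $A_\eps\in C^1(\Omega\times\R^n;\R^n)$, and $A_\eps\to A$ locally
uniformly as $\eps\to0$. With $t=|\xi|/\delta$ and $e=\xi/|\xi|$,
\begin{equation}\label{DA}
D_\xi A_\eps(x,\xi)=\theta(t)M(x,\xi)+t\theta'(t)\Lambda(x,|\xi|)\,e\otimes e,
\end{equation}
which is symmetric and nonnegative.

\begin{lemma}\label{lem-pointwise}
There are numbers $E(\eps)\ge0$, tending to zero with $\eps$, such that
\begin{equation}\label{pointwise}
-\dive A_\eps(x,Du_\eps(x))\ge f(x,u(x),Du_\eps(x))-E(\eps)
\quad\text{for all }x\in G_\eps.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\eta\ne0$. Take $N=D_\xi A_\eps(x,\eta)$ in
Lemma \ref{lem-key}, and put $S=N^{1/2}-M_y^{1/2}$. If $|\eta|\ge\delta$, then
$N=M(x,\eta)$, so
$$
\|N-M_y\|\le C|a(x)-a(y)|\,|\eta|^{q-2}\le C\eps|\eta|^{p-2}.
$$
By \eqref{ell} and \eqref{sqrt}, $\|S\|^2\le C\eps^2|\eta|^{p-2}$. If
$|\eta|<\delta$, then \eqref{ell} and \eqref{DA} give
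$\|S\|^2\le2\|N\|+2\|M_y\|\le C|\eta|^{p-2}$. By Lemma \ref{lem-inf}(2),
$$
|\eta|^{p-2}\|Z\|=(s-1)\,|\eta|^\sigma/\eps .
$$
Since $|\eta|\le L$ and $\delta^\sigma=\eps^2$, in both cases
$\|Z\|\|S\|^2\le C\eps$. Therefore
\begin{align*}
-\dive A_\eps(x,Du_\eps(x))&=-\tr(NX)-\theta(|\eta|/\delta)\,b(x,\eta)\\
&\ge f(y,u(y),\eta)-L^{q-1}|Da(y)-Da(x)|-C\delta^{q-1}-C\eps.
\end{align*}
As $|x-y|\le C\eps$, inequality \eqref{pointwise} follows from the uniform
continuity of $u$, $Da$ and $f$ on compact sets.

Now let $\eta=0$. The left-hand side of \eqref{pointwise} vanishes at $x$, and
at every point of $G_\eps$ where $|Du_\eps|<\delta/2$. Suppose that $x$ is the
limit of points $x_j\in G_\eps$ with $Du_\eps(x_j)\ne0$. Then
$Du_\eps(x_j)\to0$, and \eqref{pointwise} passes from $x_j$ to $x$. Otherwise
$Du_\eps=0$ almost everywhere in a ball around $x$. In this ball $u_\eps$ is
constant, and $u=u_\eps$ by Lemma \ref{lem-inf}(2) and continuity. Then
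\eqref{pointwise} follows from Definition \ref{def-visc}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $0\le\phi\in C_0^\infty(U)$. By Lemmas \ref{lem-parts} and
\ref{lem-pointwise},
$$
\int_UA_\eps(x,Du_\eps)\cdot D\phi\,dx\ge
\int_U\big(f(x,u,Du_\eps)-E(\eps)\big)\phi\,dx.
$$
Let $\eps\to0$ along a sequence. By Lemma \ref{lem-inf}, $|Du_\eps|\le L$ and
$Du_\eps\to Du$ almost everywhere, so dominated convergence gives
\eqref{weak}. The set $U$ was arbitrary, and $A(x,Du)$ and $f(x,u,Du)$ are
locally bounded. By mollification, \eqref{weak} therefore holds for every
nonnegative $\phi\in W^{1,1}(\Omega)$ with compact support.
\end{proof}

\section{Weak solutions are viscosity solutions}\label{sec-4}

We test the equation with the positive part of a lifted test function minus
$u$, as Siltakoski \cite[Section 4]{Sil18} does for $C^1$ solutions. Here the
gradient term is absorbed by taking the lift small.

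\begin{proof}[Proof of Theorem \ref{thm3}]
The function $u$ is lower semicontinuous, and (ii) holds by
Remark \ref{rem-def}. Suppose that (i) fails for some
$(\eta,X)\in J^{2,-}u(x_0)$ with $\eta\ne0$. Let $\psi$ be the quadratic
polynomial with value $u(x_0)$, gradient $\eta$ and Hessian $X-\nu I$ at
$x_0$, where $\nu>0$ is small. There are $\kappa>0$ and a ball
$B\Subset\Omega$ centered at $x_0$ such that $\psi<u$ in
$\overline B\setminus\{x_0\}$, and
\begin{equation}\label{strict}
D\psi\ne0,\qquad-\dive A(x,D\psi)\le f(x,\psi,D\psi)-2\kappa
\quad\text{in }\overline B.
\end{equation}

For $x\in\overline B$ put
$$
P(x,\xi)=\big(A(x,\xi)-A(x,D\psi(x))\big)\cdot(\xi-D\psi(x)).
$$
This function is continuous, is positive unless $\xi=D\psi(x)$, and is at
least $\frac12H(x,\xi)$ for large $|\xi|$, uniformly in $x$. Choose $\rho>0$
such that $|f(x,\psi,D\psi)-f(x,\tau,\xi)|\le\kappa$ whenever
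$|\tau-\psi(x)|\le\rho$ and $|\xi-D\psi(x)|\le\rho$. For
$|\xi-D\psi(x)|\ge\rho$, the properties of $P$ and compactness give
$1+H(x,\xi)\le CP(x,\xi)$. So by \eqref{natural} there is $C_1>0$ such that
\begin{equation}\label{absorb}
f(x,\psi,D\psi)-f(x,\tau,\xi)\le\kappa+C_1P(x,\xi)
\end{equation}
for all $x\in\overline B$, $|\tau-\psi(x)|\le\rho$ and $\xi\in\R^n$.

Take $0<m<\min\{\rho,\,1/C_1,\,\min_{\partial B}(u-\psi)\}$. Let
$\phi=(\psi+m-u)_+$ in $B$ and $\phi=0$ elsewhere. Then $0\le\phi\le m$, and
$\phi\in W^{1,H}(\Omega)$ has compact support in $B$ because $u$ is lower
semicontinuous. On $\{\phi>0\}$ we have $|u-\psi|\le\rho$ and
$D\phi=D\psi-Du$. Test \eqref{strict} with $\phi$, subtract \eqref{weak}, and
use \eqref{absorb}:
$$
\int_{\{\phi>0\}}P(x,Du)\,dx\le
C_1m\int_{\{\phi>0\}}P(x,Du)\,dx-\kappa\int_B\phi\,dx.
$$
The integrals are finite and $C_1m<1$, so $\phi=0$ almost everywhere. Hence
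$\essliminf_{y\to x_0}u(y)\ge u(x_0)+m$, a contradiction.
\end{proof}

\section{Lipschitz continuity of viscosity solutions}\label{sec-5}

We follow the method of Ishii and Lions \cite{IL90}, but localize with a
multiplicative weight instead of an additive penalty. The relative difference
of the two gradients then carries a factor $|x-y|$, which makes a H\"older
estimate unnecessary.

We use the theorem on sums \cite[Theorem 3.2]{CIL92} in the following form.
Suppose that $u$ is continuous and that $u(x)-u(y)-\Psi(x,y)$ has a local
maximum at a point $(x,y)$ near which $\Psi$ is $C^2$. Then there are
symmetric matrices $X,Y$ with $(D_x\Psi,X)\in\overline J^{2,+}u(x)$,
$(-D_y\Psi,Y)\in\overline J^{2,-}u(y)$, and
\begin{equation}\label{sums}
\langle Xh,h\rangle-\langle Yk,k\rangle\le
\langle D^2\Psi\,(h,k),(h,k)\rangle+|h|^2+|k|^2
\quad\text{for all }h,k\in\R^n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
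Let $R=\min\{1,\frac12\dist(\Omega',\partial\Omega)\}$, $x_0\in\Omega'$ and
$B=B_R(x_0)$. Fix $\beta\in(q-p,1)$ and put
$$
d(x)=1-\frac{|x-x_0|^2}{R^2},\qquad\zeta=d^{-1/\beta},\qquad
\omega(t)=t-\frac{t^{2-\beta}}8.
$$
On $(0,2]$ we have $\frac12\le\omega'\le1$ and $\omega''\le-ct^{-\beta}$. In
$B$ we have $|D\zeta|\le C\zeta/d$ and $\|D^2\zeta\|\le C\zeta/d^2$. Here and
below, $c,C>0$ depend only on the data listed in the theorem. We claim that
if $L\ge1$ is large in terms of these data, then
\begin{equation}\label{claim}
u(x)-u(y)\le\Psi(x,y):=L\zeta(x)\,\omega(|x-y|)
\quad\text{for }x\in B,\ y\in\overline B.
\end{equation}
Taking $x=x_0$ then proves the theorem for points at distance less than $R$.
For the other pairs it follows from the bound on $u$.

Suppose that \eqref{claim} fails. Along a maximizing sequence for
$u(x)-u(y)-\Psi$, the distance $|x-y|$ stays away from zero by the uniform
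continuity of $u$ on $\overline B$, and so $\zeta(x)$ stays bounded. Hence a
positive maximum is attained at some $(x,y)\in B\times\overline B$ with
$x\ne y$. Put
$$
r=|x-y|,\quad e=\frac{x-y}r,\quad d=d(x),\quad K=L\zeta(x),\quad
Q=\frac1d+K^{q-p}.
$$
We have $Kr\le4\|u\|_\infty$, $K\ge L$ and $1/d=(K/L)^\beta$. Consequently
\begin{equation}\label{small}
r^\beta Q\le C\big(L^{-\beta}+L^{q-p-\beta}\big)\to0
\quad\text{as }L\to\infty.
\end{equation}
In particular, $rQ$ is as small as we wish. Thus
$r<Rd/2\le\dist(x,\partial B)$, so $y\in B$ and \eqref{sums} applies.

The gradients $\eta_1=D_x\Psi$ and $\eta_2=-D_y\Psi=K\omega'(r)e$ satisfy
$|\eta_1-\eta_2|\le CKr/d$. The segment joining them therefore lies in
$\{K/4\le|\xi|\le2K\}$. Put $\lambda=\Lambda(y,K)\ge K^{p-2}$,
$M_1=M(x,\eta_1)$ and $M_2=M(y,\eta_2)$. On that annulus
$\|D_\xi M(y,\xi)\|\le C\lambda/K$, so
$$
\|M_1-M_2\|\le CrK^{q-2}+C\lambda r/d\le C\lambda rQ.
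$$
By \eqref{ell}, $c\lambda I\le M_2\le C\lambda I$. By \eqref{sqrt}, the matrix
$S=M_1^{1/2}-M_2^{1/2}$ satisfies $\|S\|\le C\lambda^{1/2}rQ$. Since
$\eta_1,\eta_2\ne0$, the viscosity inequalities extend by continuity to the
closed jets. Together with \eqref{growth} they give
\begin{equation}\label{lower}
\tr(M_1X)-\tr(M_2Y)\ge-CK^{q-1}\ge-C\lambda KQ.
\end{equation}

For an upper bound, take an orthonormal basis $e_1=e,e_2,\dots,e_n$, and set
$$
h_i=M_1^{1/2}e_i\ \ (i\ge1),\qquad k_1=-M_2^{1/2}e_1,\qquad
k_i=M_2^{1/2}e_i\ \ (i\ge2).
$$
These vectors have length at most $C\lambda^{1/2}$. The differences
$v_i=h_i-k_i$ are $v_1=2M_2^{1/2}e+Se$ and $v_i=Se_i$ for $i\ge2$. Since $e$
is an eigenvector of $M_2$, the component of each $v_i$ orthogonal to $e$ has
length at most $\|S\|$. Since $rQ$ is small, $v_1\cdot e\ge c\lambda^{1/2}$.
Now, with $v=h-k$,
\begin{align*}
\langle D^2\Psi\,(h,k),(h,k)\rangle
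={}&K\omega''(r)(v\cdot e)^2+K\frac{\omega'(r)}r\,|v-(v\cdot e)e|^2\\
&+2L\omega'(r)(D\zeta\cdot h)(v\cdot e)+L\omega(r)\langle D^2\zeta\,h,h\rangle.
\end{align*}
Summing \eqref{sums} over the pairs $(h_i,k_i)$ and using $rQ\le1$, we get
\begin{align*}
\tr(M_1X)-\tr(M_2Y)
&\le\lambda K\Big(-cr^{-\beta}+CrQ^2+\frac Cd+\frac{Cr}{d^2}\Big)+C\lambda\\
&\le\lambda K(-cr^{-\beta}+CQ).
\end{align*}
With \eqref{lower} this gives $r^\beta Q\ge c$, which contradicts
\eqref{small} for large $L$.
\end{proof}

\end{document}
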